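# Provable Associative Learning at Near-Optimal Capacity in Particle Packings via Local Cyclic Driving

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how accurately, and in what number, input–output associations can be stored in a particle packing by local cyclic driving. Recent simulations of random Lennard–Jones packings stored one association, with cosine similarity about 0.8 on the most favorable trained task and about 0.3 on the hardest. We prove that suitably built packings have neither limitation. For any $p$, $m$ and $\delta$, we construct a two-dimensional packing of short-ranged Lennard–Jones discs that learns any $p$ associations on $m$ outputs with cosine similarity at least $1-\delta$. The packing does not depend on the task. Each association takes one erasing cycle and one training cycle, can be rewritten without loss of the others, and is retrieved with exactly zero train–retrieval mismatch. The only learning rule is athermal quasistatic relaxation. With annealed driving, $N=O(pm\ln(1/\delta))$ discs suffice. Conversely, any Lennard–Jones packing with this ability, ordered or random, needs $N\ln N\gtrsim pm\ln(1/\delta)$. This determines the associative capacity up to a logarithm.

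## I. Introduction

Mechanical networks can be made to answer a local displacement with a chosen distant one. This can be done by removing bonds [1], or by letting the bonds age under static or periodic strain [2,3]. The number of responses that can be imposed together has been studied numerically [4,5], and local convergence has been proved for learning rules in linear circuits [6]. Bistable networks [7], isostatic linkages modeled on logic arrays [8], and cellular packings [9] have also been trained. In all of these, a rule that updates material parameters is part of the model.

A particle packing has no such rule. Its interactions are fixed, and only its configuration can change. Guo *et al.* [10] showed by simulation that this is enough for a form of associative memory. They drove two input and two output particles of a random packing cyclically, released the outputs, and found that the inputs alone partly reproduced the trained output directions. Performance depended strongly on the task, and they left open the storage of several associations, with the attendant questions of capacity and interference.

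Here we show that a single packing can learn every such task to any accuracy, and can hold a number of associations proportional to its size. We know of no earlier proof of associative learning in a packing with fixed pair interactions. The price is that our packing is designed, its attraction is short-ranged, and one kind of pair binds weakly. The converse bound needs none of these conditions.

Several ingredients are borrowed. Rows and columns of a square grid slide independently until a brace ties them [11]. Storing associations at the crossings of input and output lines goes back to Steinbuch [12], and addressing a crossing by two subthreshold signals to Forrester [13]. Our bistable element is Prandtl's spring acting on an attractive well [14]. Training softens the trained motion, as in Ref. [3], and a decreasing amplitude writes nested memories, as in the Preisach model [15]. Our contribution is to realize these with discs and to prove that the full particle dynamics carries them out.

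## II. Training Algorithm

### A. Model and Particle System

Two discs with radii $R,R'$ and center distance $r$ interact through

$$
V=\epsilon\,\phi(s),\qquad s=\frac{r^2-d^2}{\lambda d^2},\qquad \phi(s)=(1+s)^{-6}-2(1+s)^{-3},
\tag{1}
$$

where $d=R+R'$, and $V=\infty$ for $s\le-1$. At $\lambda=1$ this is the 12–6 potential of Ref. [10]. Smaller $\lambda$ shortens the range, but all pairs still interact. Some discs are labeled *weak*. We take $\epsilon=\kappa$ between two weak discs and $\epsilon=1$ for all other pairs.

We use the following properties. First, $\phi''(0)=18$. Second, $\phi'$ increases up to $s_*=(7/4)^{1/3}-1$, where it equals $F\simeq1.22$, and $\phi''<0$ beyond $s_*$. Third, $0<\phi'\le6s^{-4}$ and $\phi''\ge-24s^{-5}$ for $s>0$.

Discs forming two walls are fixed. Driven discs move in steps of length at most $h$. After each step, the passive discs follow steepest descent of the total energy $U$ to a local minimum. If descent halts on a saddle, an arbitrarily small kick restarts it.

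### B. Training Protocol

There are $p$ input discs and $m$ output discs, whose displacements we quote in units of an amplitude $A$. Input $i$ moves horizontally by $x_i$.

*Free cycle.* The inputs are ramped linearly from $0$ to values $X_i$ and back, while the outputs are passive.

*Training cycle.* In addition, output $j$ is ramped from its starting position through a vector $\mathbf Y_j$ and back, in phase with the inputs. It is released at the end.

These are the two kinds of cycle used in Ref. [10]. Our displacements are much smaller than the lattice spacing, so the region-selection rule used there always picks the same outputs.

### C. Retrieval and Evaluation

Association $i$ is retrieved by a free cycle with $X_i=2$ and the other inputs at rest. Let $\Delta\mathbf r_j$ be the displacement of output $j$ at peak input, and $\hat{\mathbf u}_j$ its target direction. Following Ref. [10], the score is

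$$
S_{\rm dir}=\frac1m\sum_j\frac{\Delta\mathbf r_j\cdot\hat{\mathbf u}_j}{|\Delta\mathbf r_j|}.
\tag{2}
$$

The mismatch $\mathcal M$ is the fraction of contacts that differ between the trained state and the late retrieval state. We take the trained state after the outputs have been released.

## III. Results

### A. Overview of Learning Outcomes

**Theorem 1 (direct training).** *For all $p,m\ge1$ and $K\ge2$ there are a packing of $N\le130Kpm$ discs and values $\lambda,\kappa,A,h>0$ with the following property. Choose any input $i$ and any unit vectors $\hat{\mathbf u}_1,\dots,\hat{\mathbf u}_m$. Apply a free cycle with $X_i=-4$, then a training cycle with $X_i=2$ and $\mathbf Y_j=\hat{\mathbf u}_j$. Then:*

1. *In every later retrieval of association $i$, each output has cosine similarity at least $\sqrt{1-K^{-2}}$.*
2. *Every retrieval cycle ends in exactly the configuration in which it began, so $\mathcal M=0$.*
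3. *Both statements survive any amount of such training of other inputs. Input $i$ can itself be retrained in the same way.*

**Theorem 2 (annealed training).** *For $K\ge3$ there is a packing of $N\le130Kpm$ discs for which the same conclusions hold with cosine similarity at least $\sqrt{1-(2^{K-1}-1)^{-2}}$. Each association is written by two sequences of $2K$ training cycles with decreasing output amplitude.*

**Theorem 3 (capacity bound).** *Take any $N$ discs interacting by Eq. (1), with arbitrary radii, $\lambda$ and pair energies. They may lie in the plane or in a periodic box with the minimum-image convention. Fix the rest positions of all held discs, $p$ retrieval drives, and a deterministic relaxation algorithm. Suppose that for every table of $pm$ target directions, some nondegenerate local minimum of $U$ gives $S_{\rm dir}\ge1-\delta$ on average over the $p$ drives. Then*

$$
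pm\,\ln\frac1{2.2\,\delta}\le12N\ln(4N).
\tag{3}
$$

Table I compares these results with Ref. [10]. Taking $K=8$ in Theorem 1 already guarantees $S_{\rm dir}>0.99$ for every target.

**Table I.** Learning outcomes. The entries for Ref. [10] are its best simulated ensemble means. The other entries are worst-case guarantees, for the input and output positions of our construction.

| | Ref. [10] | Theorem 1 | Theorem 2 |
|---|---|---|---|
| Packing | random | designed | designed |
| Associations stored | 1 | any $p$ | any $p$ |
| $S_{\rm dir}$, opposite directions | $\sim0.3$ | $\ge1-\delta$ | $\ge1-\delta$ |
| $S_{\rm dir}$, same direction | $\sim0.5$ | $\ge1-\delta$ | $\ge1-\delta$ |
| $S_{\rm dir}$, quadrupolar | $\sim0.8$ | $\ge1-\delta$ | $\ge1-\delta$ |
| Mismatch | $\sim0$ to $0.05$ | 0 | 0 |
| Discs | – | $O(pm\,\delta^{-1/2})$ | $O(pm\ln(1/\delta))$ |

We first build the packing and reduce its energy to that of a set of bistable bonds. We then control the dynamics of these bonds and prove the three theorems in turn.

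### B. The packing

*Lattice.* Lattice discs have radius 1, and site $(a,b)$ lies at $(2a,2b)$. Put $a_*=6m+3$ and $b_*=6Kp+6$, and fill all sites with $2\le a<a_*$ and $2\le b<b_*$.

- The columns $a=3c$, for $1\le c\le2m$, are *output lines*.
- The rows $b=3n$, for $1\le n\le2Kp$, are *input lines*. They form $p$ consecutive groups of $2K$.
- Each remaining row gets a wall disc at $(1,b)$, and each remaining column gets one at $(a,1)$.
- Input $i$ is a disc at $(1,b)$ on the lowest line of group $i$.

A *flex* is a displacement that preserves bond lengths to first order. In a flex, the horizontal displacement is constant along each row, and the vertical displacement is constant along each column. The shear $\gamma$ of a plaquette is the horizontal displacement of its top row relative to its bottom row, plus the vertical displacement of its right column relative to its left column.

*Braces.* A brace is a disc of radius $\sqrt2-1$ at the center of a plaquette. It touches all four corners and enforces $\gamma=0$.

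For each group, add a *bus*. This consists of the discs $(a_*,b)$, with $b$ running from the group's lowest line to one row above its highest line. For each line $3n$ of the group, brace the plaquette with lower right corner $(a_*,3n)$. In a flex, all $2K$ lines of group $i$ then move by $x_i$.

For each $j$, add a *strip* of discs $(a,b_*)$ with $6j-3\le a\le6j$, and brace the plaquette with upper left corner $(6j-3,b_*)$. Output $j$ is the disc $(6j,b_*)$. If output line $c$ moves by $y_c$, then output $j$ moves by $(y_{2j-1},y_{2j})$.

*Wedges.* Use coordinates in which a plaquette has corners $(\pm1,0)$ and $(\pm1,2)$, and call the disc at $(1,0)$ $B$. Insert three discs on the midline:

| Disc | Center | Radius | Touches |
|---|---|---|---|
| $P$ | $(0,5/12)$ | $1/12$ | both lower corners, $T$ |
| $T$ | $(0,3/4)$ | $1/4$ | both lower corners, $P$, $Q$ |
| $Q$ | $(0,5/4)$ | $1/4$ | both upper corners, $T$ |

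Now move $T$ off the midline, toward $B$, by a small distance $\beta$. Adjust its height and radius so that it still touches $P$, and so that the pair $TB$ has a prescribed value $s=s^0$. Keep $Q$ on the midline and touching the upper corners, and adjust its radius so that it touches $T$.

By the implicit function theorem, this geometry is smooth in $\beta$ and $\lambda$. At $\lambda=0$ and to first order in $\beta$, the height and radius of $T$ both change by $-2\beta$. A gap $8\beta/5$ opens between $T$ and the corner $(-1,0)$, so that pair is not a bond. We set $\beta=g\sqrt\kappa$, where $g$ is a constant for each wedge.

*Synapses.* A synapse is a wedge in which $T$ and $B$ are weak. Label the lines of each group by a level $l\in\{1,\dots,K\}$ and a sign $\sigma=\pm$. Place one synapse $\alpha=(i,c,l,\sigma)$ at every crossing of an input line with an output line. The crossing is the lower left corner of its plaquette if $\sigma=+$, and the lower right corner if $\sigma=-$. The plaquette then has shear $-Ae_\alpha$, where

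$$
e_\alpha=x_i+\sigma y_c .
$$

Each synapse is assigned two thresholds $\theta^\pm_\alpha\in[2,3]$ and a weight $w_\alpha=F/(\theta_\alpha^++\theta_\alpha^-)$. We take $s^0=\theta^-_\alpha/k$, where $k$ is a small parameter.

*Anchors.* An anchor is a wedge with no weak discs and with $s^0=0$. For each $c$, place one in the plaquette with lower left corner $(3c,b_*-3)$. Its shear is $-Ay_c$.

No two occupied plaquettes share a corner. There are at most $a_*b_*\le108Kpm$ lattice discs and at most $21Kpm$ others, so $N\le130Kpm$.

### C. Soft response

Write the displacements from the assembled positions as $\lambda u$. Call a bond *strong* if it joins tangent discs, is not a synapse pair $TB$, and involves a disc that is neither a wall disc nor an input. As $\lambda\to0$, the values of $s$ on the strong bonds become $Cu$, where

$$
C=C_0+\sqrt\kappa\,C_1+O(\kappa)
$$

and $C_0$ is the compatibility matrix at $\beta=0$.

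The kernel of $C_0$ has coordinates $q=(x,y,t)$. Here $t_\alpha$ is the horizontal displacement of the synapse disc $T$ relative to the line $PQ$, in units of $25\lambda/32$.

To find the strain of $TB$, hold the bottom edge of its plaquette fixed. A shear $\gamma$ moves $Q$ horizontally by $\gamma$, and moves the line $PQ$ by $2\gamma/5$ at the height of $T$. The bond $TB$ has length $5/4$ and direction $(4/5,-3/5)$. Its $s$ therefore changes by $-32/(25\lambda)$ times the horizontal displacement of $T$. Choosing $A=125\lambda/(64k)$ gives

$$
s_\alpha=\frac{\theta^-_\alpha+e_\alpha}{k}-t_\alpha .
\tag{4}
$$

Decompose $u=q+\sqrt\kappa\,\zeta$. The flex $q$ carries the prescribed displacements of the driven discs. The vector $\zeta$ moves only passive discs and is orthogonal to all flexes of passive discs. This decomposition depends on whether the outputs are held. Define $\Phi(q,\zeta)=U/\kappa$, dropping terms that do not involve passive coordinates.

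**Lemma 1.** *Given $k,\Gamma>0$, the constants $g$ can be chosen so that, as first $\lambda\to0$ and then $\kappa\to0$,*

$$
\Phi\to E(q)+9\,|C_0(\zeta-\zeta_*(q))|^2,
\tag{5}
$$

$$
E=\frac{\Gamma}{2k}|y|^2+\sum_\alpha\Big[\frac{kw_\alpha}{2}t_\alpha^2+\phi(s_\alpha)\Big],
\tag{6}
$$

*where $\zeta_*$ is linear. The convergence holds with two derivatives, uniformly on compact sets where all $s_\alpha>-1$.*

*Proof.* At fixed $\kappa$, every nonbonded pair has a positive gap and contributes $O(\lambda^3)$. On the strong bonds, $Cu=\sqrt\kappa\,(C_0\zeta+C_1q)+O(\kappa)$. Hence

$$
\Phi\to9|C_0\zeta+C_1q|^2+\sum_\alpha\phi(s_\alpha).
$$

Let $\Pi$ be the orthogonal projector onto the self-stresses, that is, onto the complement of the range of $C_0$ on passive displacements. Holding the outputs does not change this range, since any displacement of the outputs can be removed by a flex. The first term splits as

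$$
9|\Pi C_1q|^2+9|C_0(\zeta-\zeta_*)|^2 .
$$

It remains to compute $\Pi C_1q$.

Each brace has a self-stress supported on its own plaquette. So does each wedge at $\beta=0$: tension along $PTQ$ passes through the four corner bonds of $P$ and $Q$, and is balanced by compression of the four edges. Call the latter self-stress $\omega$.

These span all self-stresses. To see this, take any self-stress with the outputs free.

1. Horizontal balance at $T$ unloads the bond $TB$ of each anchor. Subtracting multiples of the $\omega$'s unloads $PT$ and $TQ$, and hence all bonds of $P$ and $Q$.
2. Subtracting multiples of the brace self-stresses leaves one loaded diagonal in each brace.
3. Horizontal balance on each strip, and on each input line without an input disc, unloads its brace. Vertical balance on each bus then unloads its last brace.
4. Only lattice bonds remain. Each row and column has a free end, so these are unloaded too.

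The local self-stresses have disjoint supports, and $C_1$ vanishes on braced plaquettes. Therefore

$$
|\Pi C_1q|^2=\sum_{\rm wedges}\frac{(\omega\cdot C_1q)^2}{|\omega|^2}.
$$

Consider the ten bonds that carry one $\omega$. For $\beta>0$, the discs $P$ and $Q$ still lie on the midline, so shear preserves their distance to first order. A flex with $t=0$ thus continues smoothly to $\beta>0$, with the triangle $PTQ$ moving rigidly. Differentiating in $\beta$ shows that $\omega\cdot C_1q=0$ for such a flex.

A horizontal shift of $T$ alone lengthens $PT$ and $TQ$ by $3\beta$ and $2\beta$ times the shift, to leading order. Both bonds carry tension in $\omega$, so these contributions add. Each wedge therefore contributes $c_0g^2t^2$ to the energy, with one constant $c_0>0$.

In a synapse, choose $c_0g^2=kw_\alpha/2$. In an anchor the bond $TB$ is strong, which forces $t=y_c/k$, and we choose $c_0g^2=k\Gamma/2$. This gives Eq. (6). ∎

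### D. Learning with rearrangements

Equation (6) describes attractive bonds pulled through soft springs. Each has a *closed* branch, with $s\le s_*$, and an *open* branch, with $s\ge k^{-1/2}$. We now show that the particle dynamics switches between them as an ideal relay does.

Let $Y_c$ denote the current imposed output displacement, with $Y_c=0$ when the outputs are free. Define the nominal drive $\bar e_\alpha=x_i+\sigma Y_c$.

**Lemma 2.** *Fix the thresholds and a tolerance $0<\nu<1/10$. There are $k,\Gamma,\kappa,\lambda,h$ such that the following holds after every step of any sequence of cycles that starts from the assembled packing and has $|x_i|\le4$ and $|Y_c|\le1$.*

*(a) A synapse is open if $\bar e_\alpha>\theta_\alpha^++\nu$, and closed if $\bar e_\alpha<-\theta^-_\alpha-\nu$.*

*(b) A closed synapse stays closed while $\bar e_\alpha<\theta^+_\alpha-\nu$. An open synapse stays open while $\bar e_\alpha>-\theta^-_\alpha+\nu$. When both inequalities hold, the synapse is either open or closed.*

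*(c) Suppose the outputs are free and every synapse is open or closed. Then $x$ and the set of closed synapses determine the configuration. The output displacements obey*

$$
\Big|\,\Gamma y_c+\sum_{\alpha\ \text{closed on line } c}\sigma w_\alpha(\theta^-_\alpha+x_i)\Big|\le\nu .
\tag{7}
$$

*Proof.* We choose parameters in the order $k,\eta,\Gamma,\eta',\kappa,\lambda,h$, where $\eta$ and $\eta'$ are auxiliary. The symbol $o(1)$ refers to the limit in Lemma 1.

*Choice of $k$.* Put $L_\alpha=w_\alpha(\theta_\alpha^-+\bar e_\alpha)$ and $\Delta=\nu F/6$. Since $F/6\le w_\alpha\le F/4$, we always have $-3F/4\le L_\alpha\le2F$. The two thresholds correspond to $L_\alpha=F$ and $L_\alpha=0$. A margin $\nu$ in $\bar e_\alpha$ gives a margin of at least $\Delta$ in $L_\alpha$.

Let $I$ be the compact interval of $s>s_*$ on which $\Delta/2\le\phi'\le F-\Delta/2$. Take $k$ so small that, for all $\alpha$,

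- $kw_\alpha|s|<\Delta/4$ on $[-1,k^{-1/2}]$, and $6k^2<\Delta/4$;
- $\phi''<-2kw_\alpha$ on $I$, and $24k^{5/2}<kw_\alpha/4$;
- $2Kp\,(kF+6k^2)<\nu/2$.

*Equations of motion.* After rescaling time, steepest descent reads

$$
\dot\zeta=-\nabla_\zeta\Phi,\qquad \dot q=-\kappa\nabla_q\Phi,
$$

where $\nabla_q$ is the Euclidean gradient along flexes of passive discs.

Replace $t_\alpha$ by the horizontal displacement $\xi_\alpha$ of $T$ in the laboratory frame, in the same units. The two differ by a linear function of $(x,y)$. Moving one such disc $T$ is orthogonal to all the other coordinate directions. Thus

$$
\dot\xi_\alpha=-\mu\kappa\,\partial_{\xi_\alpha}\Phi,\qquad M\dot y=-\kappa\,\partial_y\Phi,
$$

where the second equation applies when the outputs are free. The constant $\mu>0$ and the positive definite matrix $M$ do not depend on $\Gamma$.

When the outputs are held, put $\bar s_\alpha=s_\alpha$. When they are free, let $\bar s_\alpha$ be $s_\alpha$ evaluated at the same $x$ and $\xi$ but at $y=0$. In both cases $\bar s_\alpha+\xi_\alpha$ is constant during a relaxation. We define open and closed using $\bar s_\alpha$.

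*A trapping region.* Define $s_-\in(-1,0)$ by $\phi'(s_-)=-F$. Let $\mathcal D$ be the compact region

$$
s_-\le\bar s_\alpha\le18/k,\qquad|\zeta-\zeta_*|\le\eta',\qquad y^{\sf T}My\le\eta^2 .
$$

When the outputs are held, the last condition is imposed on $y-Y$ instead. In $\mathcal D$, Eqs. (4)–(6) give

$$
\dot{\bar s}_\alpha=-\mu\kappa\big[\phi'(\bar s_\alpha)+kw_\alpha\bar s_\alpha-L_\alpha+\varrho_\alpha\big],
\tag{8}
$$

with $\varrho_\alpha=O(\eta)+O(\eta')+o(1)$. The constant in $O(\eta)$ is independent of $\Gamma$. We can therefore arrange that $|\varrho_\alpha|<\Delta/4$.

The flow points inward on every face of $\mathcal D$:

- The bracket in Eq. (8) is negative at $s_-$ and positive at $18/k$.
- At fixed $\xi$, $\partial_yE$ equals $\Gamma y/k$ plus terms bounded independently of $\Gamma$. For large $\Gamma$, $y^{\sf T}My$ therefore decreases whenever it exceeds $\eta^2/4$.
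- The map $C_0$ is injective on the space of $\zeta$, and $\dot q=O(\kappa)$. Hence $\frac{d}{d\tau}|\zeta-\zeta_*|\le-c_1|\zeta-\zeta_*|+o(1)$ for some $c_1>0$, where $\tau$ is time.

All equilibria in $\mathcal D$ thus lie a fixed distance inside it, and have $\zeta-\zeta_*=o(1)$. For small $h$, a driving step or a kick cannot leave $\mathcal D$.

Holding or releasing the outputs changes $q$ by $O(\sqrt\kappa)$ and $\bar s_\alpha$ by $O(\eta)+o(1)$. It leaves $C_0\zeta=\kappa^{-1/2}C_0u$ unchanged, so $\zeta-\zeta_*$ remains $o(1)$. On release, the outputs are back at their starting positions, where $y^{\sf T}My\le\eta^2/4+o(1)$. The assembled packing lies in $\mathcal D$, so the system never leaves it.

*Switching.* If $L_\alpha>F+\Delta$, the bracket in Eq. (8) is negative for all $\bar s_\alpha\le k^{-1/2}$. If $L_\alpha<-\Delta$, it is positive for all $\bar s_\alpha\ge s_*$. The bracket vanishes at equilibrium, which proves (a).

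If $L_\alpha<F-\Delta$, the bracket is positive on a neighborhood of $s_*$ whose size depends only on $\nu$ and $k$. A closed synapse cannot flow across this neighborhood. For small $\eta$ and $h$, it also cannot be carried across by a step, or by holding or releasing the outputs. If $L_\alpha>\Delta$, the bracket is negative near $k^{-1/2}$, and the same argument keeps an open synapse open.

Finally, let $\Delta<L_\alpha<F-\Delta$. An equilibrium with $s_*\le\bar s_\alpha\le k^{-1/2}$ must have $\bar s_\alpha\in I$. For small $\eta$ this gives

$$
\partial^2_{\xi_\alpha}E=kw_\alpha+\phi''(s_\alpha)<-kw_\alpha/2 .
$$

Varying $\xi_\alpha$ together with $\zeta_*$ is then a direction of negative curvature of $\Phi$. Such an equilibrium is not a local minimum. This proves (b).

*Response.* Fix $x$ and the set of closed synapses. The corresponding part of $\mathcal D$ is convex. For small $\eta$, we have $\phi''(s_\alpha)\ge-kw_\alpha/2$ throughout it. The Hessian of $E$ in $\xi$ is thus diagonal, with entries at least $kw_\alpha/2$. The Hessian in $y$ grows with $\Gamma$, while the mixed terms do not.

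For large $\Gamma$, the limit in Eq. (5) is therefore strongly convex on this set. So is $\Phi$, for small $\kappa$ and $\lambda$. Hence the equilibrium is unique.

At this equilibrium $\nabla E=o(1)$. Differentiating Eq. (6) in $y_c$ at fixed $t$ gives

$$
\Gamma y_c=-\sum_{\alpha\text{ on line }c}\sigma\phi'(s_\alpha)+o(1).
$$

An open synapse has $0<\phi'\le6k^2+O(\eta)$. For a closed one, differentiating in $t_\alpha$ gives

$$
\phi'=w_\alpha(\theta_\alpha^-+x_i)-kw_\alpha s_\alpha+O(\eta)+o(1),\qquad|s_\alpha|<1 .
$$

Each line has $2Kp$ synapses, and the actual output displacement differs from $y_c$ by $O(\sqrt\kappa)$. Our choice of $k$ now gives Eq. (7). ∎

Subtracting Eq. (7) at two input values gives the learned response. Provided no synapse switches,

$$
\Big|\Gamma\,\Delta y_c-\sum_iW_{ci}\,x_i\Big|\le2\nu,\qquad W_{ci}=-\sum_{(l,\sigma)\text{ closed}}\sigma\,w_{(i,c,l,\sigma)} .
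\tag{9}
$$

### E. Direct training

*Proof of Theorem 1.* Choose

$$
\theta^+=2+\frac{l-\frac12}{K},\qquad\theta^-=5-\theta^+,\qquad\nu=\frac1{5(K+5)} .
$$

Every weight is then $F/5$, and $\nu<1/(2K)$. Write the $2m$ target components as $\hat u_c$.

During both cycles, the synapses of the other inputs have $|\bar e|\le1$. By Lemma 2(b), they do not change. The free cycle with $X_i=-4$ closes every synapse of input $i$, whatever its previous state.

In the training cycle, the drive on synapse $(i,c,l,\sigma)$ rises from $0$ to $2+\sigma\hat u_c$ and returns. The synapse ends open if $\sigma\hat u_c>(l-\frac12)/K+\nu$. It ends closed if $\sigma\hat u_c<(l-\frac12)/K-\nu$. Otherwise it ends in one of these two states.

Only synapses with the sign of $\hat u_c$ open, and their number is within $\frac12+K\nu$ of $K|\hat u_c|$. Contributions of opposite sign cancel when all synapses are closed, so

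$$
\Big|\frac5FW_{ci}-K\hat u_c\Big|\le\frac12+K\nu .
$$

During retrieval, $0\le\bar e\le2<\theta^+-\nu$, so nothing switches. By Lemma 2(c), the packing returns to exactly its starting configuration. At $x_i=2$, Eq. (9) and $F>1$ give

$$
\Big|\frac{5\Gamma}{2F}\Delta y_c-K\hat u_c\Big|\le\frac12+(K+5)\nu=0.7 .
\tag{10}
$$

Up to a positive factor, the displacement of output $j$ thus lies within $0.7\sqrt2<1$ of $K\hat{\mathbf u}_j$. Its angle to the target is acute and has sine at most $1/K$. Training another input leaves these synapses unchanged, which proves the third statement. ∎

The same argument applies when several inputs are driven together toward one target, like the pair of inputs in Ref. [10]. By Eq. (9), any nonempty subset of them then retrieves the target with the same guarantee. The packing therefore also responds correctly to partial cues.

### F. Annealed training

Direct training uses $K$ levels to represent about $K$ values. Decreasing amplitudes let us address the levels separately and represent $2^K$ values.

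*Proof of Theorem 2.* Put $f_1=-1/16$ and $f_l=2^{-l}/8$ for $l\ge2$. Choose

$$
\theta^+=\theta^-=\theta_{l\sigma}=\frac{5}{2(1+\sigma f_l)},\qquad\text{so that}\qquad w=\frac F5(1+\sigma f_l).
$$

These thresholds lie in $[2.35,2.67]$ and are distinct for each fixed $\sigma$. Take $\nu$ smaller than a quarter of their least separation.

We can write any pattern on the synapses of input $i$. For each $\sigma$, go through the thresholds in decreasing order. At threshold $\theta$, set $z=\theta+2\nu-2$ and apply two training cycles.

1. Drive $X_i=2$. Use $Y_c=\sigma z$ where this synapse should be open, and $Y_c=0$ elsewhere.
2. Drive $X_i=-2$. Use $Y_c=-\sigma z$ where it should be closed, and $Y_c=0$ elsewhere.

The selected synapses reach $\bar e=\pm(\theta+2\nu)$, which sets their states. Synapses with higher thresholds are unaffected, and those with lower thresholds are written later. All synapses of the other sign, of unselected lines, or of other inputs have $|\bar e|\le2$ and do not change.

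For given $(i,c)$, close both synapses of level $l$ if $n_l=1$, and open both if $n_l=0$. Equation (9) gives

$$
W_{ci}=\frac{F}{20\cdot2^K}\Big(n_12^{K-1}-\sum_{l\ge2}n_l2^{K-l}\Big).
$$

The bracket takes every integer value in $[-J,J]$, where $J=2^{K-1}-1$. Choose the integer nearest to $J\hat u_c$. For sufficiently small $\nu$, Eq. (10) holds with $J$ in place of $K$ and a different positive prefactor. The rest of the proof is as for Theorem 1. ∎

### G. Capacity

A trained packing is in one of finitely many stable states, and each state fits only a small fraction of the possible tasks. We count the states with Bézout's theorem, a standard tool for particle equilibria [16].

*Proof of Theorem 3.* Multiply the force balance on a passive disc by $\prod(1+s)^7$, where the product runs over its partners. This gives at most $2N$ polynomial equations, each of degree at most $14N$. Nondegenerate equilibria are isolated solutions, so there are at most $(14N)^{2N}$ of them.

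In a periodic box, the choice of images is fixed, along each axis, by the ordering of the $N$ coordinates and their shifts by half a period. There are at most $(2N)!^2\le(2N)^{4N}$ such orderings. In either geometry, the number of states is at most $(4N)^{6N}$.

Each state determines $pm$ response directions. For a uniformly random table of targets, the angles $\vartheta$ between responses and targets are independent and uniform on $[-\pi,\pi]$. Since $1-\cos\vartheta\ge2\vartheta^2/\pi^2$,

$$
\langle e^{-v(1-\cos\vartheta)}\rangle\le\sqrt{\pi/(8v)}\qquad(v>0).
$$

Apply Markov's inequality with $v=1/(2\delta)$. A given state has mean score at least $1-\delta$ with probability at most $(\pi e\delta/4)^{pm/2}$. Every table must be served by some state, so

$$
(4N)^{6N}(\pi e\delta/4)^{pm/2}\ge1 .
$$

Since $\pi e/4<2.2$, Eq. (3) follows. ∎

For $\delta\le0.1$, Theorems 2 and 3 bound the largest number $p_{\max}$ of arbitrary associations that $N$ discs can store:

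$$
\Big\lfloor\frac{c_2N}{m\ln(1/\delta)}\Big\rfloor\le p_{\max}\le\frac{c_3N\ln N}{m\ln(1/\delta)},
\tag{11}
$$

where $c_2$ and $c_3$ are positive absolute constants.

## IV. Discussion

We have shown that local cyclic driving and energy relaxation suffice to store arbitrary associations in a particle packing, at any accuracy and at nearly the largest possible density. One packing serves for all tasks, and its associations can be rewritten independently.

Guo *et al.* attributed the difficulty of a task to its conflict with the intrinsic response of the packing [10]. Our construction agrees with that picture and shows how the conflict can be removed. The sliding lines transmit no direct response at leading order, and synapses of opposite sign cancel before training. The response is then set by the learned bonds alone. Mismatch vanishes because joint driving crosses the switching thresholds while input driving alone does not.

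The positive theorems have limits. They concern a designed packing between walls, with input and output positions fixed by the design. They do not show that the random packings of Ref. [10], which have $\lambda=\kappa=1$, can be trained further. The required $\lambda$ and $\kappa$ depend on $p$, $m$ and $K$, and we have not estimated them. The output amplitude is of order $A/\Gamma$, which is small compared with the input, although the score in Eq. (2) does not depend on it. The proof also uses steepest descent and does not cover inertial minimizers such as FIRE.

Theorem 3 does apply to those random packings, under any training protocol. Two natural next questions are whether a disordered packing can approach the capacity in Eq. (11), and whether the factor $\ln N$ can be removed.

## References

1. J. W. Rocks *et al.*, Proc. Natl. Acad. Sci. USA **114**, 2520 (2017).
2. N. Pashine, D. Hexner, A. J. Liu, and S. R. Nagel, Sci. Adv. **5**, eaax4215 (2019).
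3. D. Hexner, A. J. Liu, and S. R. Nagel, "Periodic training of creeping solids," arXiv:1909.03528.
4. J. W. Rocks, H. Ronellenfitsch, A. J. Liu, S. R. Nagel, and E. Katifori, Proc. Natl. Acad. Sci. USA **116**, 2506 (2019).
5. H. Bhaumik and D. Hexner, "Loss of material trainability through an unusual transition," arXiv:2203.03468.
6. J. A. McGinnis, X. Li, and Y. Mori, "Coercivity and local convergence of physical learning in linear circuits," arXiv:2606.15443.
7. E. Ben-Haim *et al.*, "Multistable physical neural networks," arXiv:2406.00082.
8. "Physical learning in robotic mechanisms via isostatic equilibrium propagation," arXiv:2612.23891.
9. S. Ameen, T. Zhang, and J. M. Schwarz, "Training cell stress patterns in 3D cellular packings," arXiv:2604.25439.
10. W. Guo *et al.*, "Learning associations in reconfigurable particle packings via local cyclic driving," arXiv:2603.14534.
11. E. D. Bolker and H. Crapo, SIAM J. Appl. Math. **36**, 473 (1979).
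12. K. Steinbuch, Kybernetik **1**, 36 (1961).
13. J. W. Forrester, J. Appl. Phys. **22**, 44 (1951).
14. L. Prandtl, Z. Angew. Math. Mech. **8**, 85 (1928).
15. N. C. Keim, J. D. Paulsen, Z. Zeravcic, S. Sastry, and S. R. Nagel, Rev. Mod. Phys. **91**, 035002 (2019).
16. H. Edelsbrunner, C. Fillmore, and G. Oliveira, "Counting equilibria of the electrostatic potential," arXiv:2501.05315; see also V. Zolotov, arXiv:2307.00312.
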